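\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Cov}{\mathbf{Cov}}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of Jaffe's bound in Majority Dynamics on Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider majority dynamics on $G(n,p)$ above the connectivity threshold, starting with $n/2+\Delta$ vertices of one colour. Jaffe (2025) showed that this colour is likely to take over the graph once $\Delta\geq\max\{p^{-1/2}\exp[A\sqrt{\log(1/p)}],\,Bp^{-3/2}n^{-1/2}\}$, for suitable constants $A$ and $B$.

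We give a short proof of this theorem. Its only inputs are the Berry--Esseen theorem and standard tail bounds for sums of independent variables. The proof also allows the factor $\exp[A\sqrt{\log(1/p)}]$ to be replaced by a constant.
\end{abstract}

\maketitle

\section{Introduction}

When the members of a network keep copying the prevailing view among their contacts, a slight imbalance of opinion can grow into complete agreement. Models of this effect are surveyed by Mossel and Tamuz \cite{MT}. We are concerned with the following one.

\begin{definition}
(Majority Dynamics). Let $G$ be a graph whose vertex set $V$ is split into classes $C_1$ and $C_2$. On day $0$ the vertices of $C_i$ have colour $i$. From one day to the next, a vertex switches colour exactly when more than half of its neighbours have the opposite colour, and all switches happen at once. A colour \emph{wins} when every vertex has it.
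\end{definition}

Take $G\sim G(n,p)$ and $|C_1|=n/2+\Delta$. How large must $\Delta$ be for colour $1$ to win with probability close to $1$? For constant $p$, Tran and Vu \cite{TVdense} found that a constant is enough; see also \cite{BD,SS}. For $p\geq(1+\lambda)(\log n)/n$, they showed that $\Delta\geq 10/p$ and $p\Delta^2\to\infty$ suffice, and they conjectured that the true threshold has order $p^{-1/2}$ \cite{TVsparse}. Their proof follows the random process for one day. Following it for two days, Kim and Tran \cite{KT} reached $\Delta\gg p^{-3/2}n^{-1/2}\log n$ for $n^{-1}\log^2n\ll p\ll n^{-1/2}\log^{1/4}n$. Independently, Jaffe \cite{Jaffe} obtained the bound quoted in the abstract.

A parallel line of work, begun by Benjamini, Chan, O'Donnell, Tamuz and Tan \cite{BCOTT}, colours the vertices by fair coin tosses, so that $|\Delta|$ has order $\sqrt n$. The initial majority was shown to win for $p\gg n^{-1/2}$ by Fountoulakis, Kang and Makai \cite{FKM}, for $p\gg n^{-3/5}\log n$ by Chakraborti, Kim, Lee and Tran \cite{CKLT}, and for $p\gg n^{-2/3}$ by Jaffe. Recently Goel and Sah \cite{GS} reached $p\geq n^{-1+\epsilon}$, using the enumeration of graphs with given degrees. Their theorem concerns leads of order $\sqrt n$ and polynomial average degree, so it does not contain Jaffe's.

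The proof in \cite{Jaffe} is long. It rests on a Fourier-analytic estimate of high moments on day $1$ and a delicate conditional covariance calculation on day $2$. We replace each by an argument of a few lines, and obtain a stronger statement.

\section{Main Result}

Throughout, $V=C_1\cup C_2$ is a fixed partition of a set of $n\geq3$ vertices with $|C_1|=n/2+\Delta$, and $G\sim G(n,p)$ is drawn on $V$.

\begin{theorem}\label{thm:main}
For all $\epsilon,\lambda>0$ there are constants $A,B$ with the following property. If $\frac{(1+\lambda)\log n}{n}\leq p<1$ and
\[
\Delta\geq\max\left\{1,\ A\sqrt{\frac{1-p}{p}},\ Bp^{-3/2}n^{-1/2}\right\},
\]
then with probability at least $1-\epsilon$, colour $1$ wins within $4+2\log_{pn}n$ days.
\end{theorem}

This contains the main theorem of \cite{Jaffe}.

\begin{corollary}[{\cite[Theorem 2.1]{Jaffe}}]
For all $\epsilon,\lambda>0$ there are constants $A,B$ such that, if $\frac{(1+\lambda)\log n}{n}\leq p\leq1-\frac{10}{n}$ and
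\[
\Delta\geq\max\left\{p^{-1/2}\exp\left[A\sqrt{\log(1/p)}\right],\ Bp^{-3/2}n^{-1/2}\right\},
\]
then with probability at least $1-\epsilon$, colour $1$ wins within $\OO(\log_{pn}n)$ days.
\end{corollary}

\begin{proof}
Since $e^x\geq\max\{1,x\}$ for $x\geq0$ and $\log(1/p)\geq1-p$, the first term of the maximum is at least $\max\{1,A\sqrt{(1-p)/p}\}$. Apply Theorem \ref{thm:main}, noting that $\log_{pn}n\geq1$.
\end{proof}

\section{Relations with the random colouring scheme}

The consequence for fair initial colours \cite[Theorem 3.1]{Jaffe} follows as it does there.

\begin{corollary}
For every $\epsilon>0$ there is a constant $\Lambda$ such that, if $\Lambda n^{-2/3}\leq p<1$ and the initial colours are independent and uniform, then with probability at least $1-\epsilon$ the initial majority wins within $10$ days.
\end{corollary}

\begin{proof}
Taking $\Lambda$ large forces $n$ to be large. By the central limit theorem, there is $c=c(\epsilon)>0$ such that the larger class has at least $n/2+c\sqrt n$ vertices with probability at least $1-\epsilon/2$. Moreover $p^{-1/2}\leq n^{1/3}$, $p^{-3/2}n^{-1/2}\leq\Lambda^{-3/2}\sqrt n$ and $\log_{pn}n\leq3$. Condition on the colouring and apply Theorem \ref{thm:main} with $\epsilon/2$ and $\lambda=1$.
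\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We prove the following quantitative form.

\begin{theorem}\label{thm:quant}
Fix $\lambda>0$, and suppose that $\frac{(1+\lambda)\log n}{n}\leq p<1$ and $\Delta\geq1$. The probability that colour $1$ does not win within $4+2\log_{pn}n$ days is
\[
\OO\left(\frac{1-p}{p\Delta^2}+\frac{1}{np^3\Delta^2}+n^{-\lambda/2}+n^{-1}\right),
\]
where the implied constant depends only on $\lambda$.
\end{theorem}

Under the hypotheses of Theorem \ref{thm:main}, the first two terms are at most $A^{-2}$ and $B^{-2}$. Also $n/2\geq\Delta\geq Bn^{-1/2}$, so $n\geq(2B)^{2/3}$. All four terms are therefore small when $A$ and $B$ are large, and Theorem \ref{thm:main} follows.

\section{Overview of the proof}

From now on we assume the hypotheses of Theorem \ref{thm:quant}. Implied constants may depend on $\lambda$. We may take $n$ to be large in terms of $\lambda$, because of the term $n^{-1}$. Our notation is as follows.
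\begin{itemize}
\item $q:=1-p$, $d:=pn$ and $\sigma:=\sqrt{(n-1)pq}$. Note that $d\geq\log n$ is large.
\item $a_{uv}$ is the indicator of the edge $uv$, and $a_{vv}:=0$.
\item $L_t(v)$ is $1$ or $-1$ according as $v$ has colour $1$ or $2$ on day $t$, and $L:=L_0$. Thus
\[
L_{t+1}(v)=\sgn\Big(\tfrac12L_t(v)+\sum_ua_{uv}L_t(u)\Big).
\]
\item $S_t:=\sum_vL_t(v)$ is the \emph{lead} of colour $1$ on day $t$.
\item $\E_v$ is conditional expectation given $G-v$, and $\|X\|:=(\E X^2)^{1/2}$.
\item $F:=2\Phi-1$, where $\Phi$ is the standard normal distribution function. The function $F$ is odd and $1$-Lipschitz, and $F'$ is positive and continuous.
\end{itemize}

\begin{definition}
For distinct $u,v\in V$, let
\[
y_v(u):=\sgn\Big(\tfrac12L(u)+L(v)+\sum_{r\neq u,v}a_{ur}L(r)\Big),\qquad
z(v):=\sgn\Big(-\tfrac12+\sum_{u\neq v}a_{uv}\,y_v(u)\Big).
\]
\end{definition}

Here $y_v(u)$ is the colour that $u$ would have on day $1$ if it were joined to $v$. It is determined by $G-v$, and $a_{uv}y_v(u)=a_{uv}L_1(u)$. Hence $z(v)$ is the colour of $v$ on day $2$, except that a tie goes to colour $2$. In particular,
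\begin{equation}\label{eq:S2}
S_2\geq\sum_vz(v).
\end{equation}

There are five steps.
\begin{enumerate}
\item We bound the bias of a vertex on day $1$ from below.
\item We show that sums such as $S_1$ have variance at most $2n$. These two steps give a large lead on day $1$ unless $p\Delta=\OO(\sqrt q)$.
\item In the remaining case, we show that $\sum_v\E_vz(v)$ is close to a number $\mu=\Omega(pn\Delta)$.
\item We show that $\sum_vz(v)$ is close to $\sum_v\E_vz(v)$.
\item We show that any lead of at least a large multiple of $\sqrt{n/p}$ ends in a win.
\end{enumerate}

The plan of a second moment argument on day $2$ comes from \cite{CKLT,KT,Jaffe}. From \cite{Jaffe} we also take the sets $\{u:y_v(u)=1\}$, called $\hat R_v$ there, the splitting of a binomial variable in Step 1, and the pairing of the two colours in Step 3. Step 5 is known \cite{FKM,CKLT,TVsparse}, and we prove it only to be self-contained.

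The main savings are in Steps 3 and 4. Jaffe subtracts the probability of a deviation of $|\hat R_v|$ from a gain of order $p\Delta$. That probability must then be very small, which calls for high moments and causes the factor $\exp[A\sqrt{\log(1/p)}]$. We instead pass the deviation through the Lipschitz function $F$, so the variance is enough. In Step 4 we never compute a joint distribution. Deleting one vertex makes the relevant covariance vanish, and rarely changes the colour of another given vertex.

\section{Step 1 - Day 1, Part 1}

Let $X_1,X_2\sim\Bin(|C_2|,p)$ and $W\sim\Bin(2\Delta-1,p)$ be independent, and put $Y:=X_1-X_2$. For $u\in C_1$, the sum $\sum_ra_{ur}L(r)$ has the law of $Y+W$. Define the increasing function
\[
\beta(s):=\E\sgn(Y+W+s),\qquad s\in\mathbb{Z}+\tfrac12 .
\]

\begin{lemma}\label{lem:bias}
We have $\beta(s)+\beta(-s)\geq0$ for every $s$, and
\[
\beta(\tfrac12)+\beta(-\tfrac12)\geq\frac18\min\left\{1,\frac{p\Delta}{\sigma}\right\}.
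\]
\end{lemma}

\begin{proof}
As $Y$ is symmetric and independent of $W$,
\[
\beta(s)+\beta(-s)=\E\big[\sgn(Y+s+W)-\sgn(Y+s-W)\big]=2\,\PP(|Y+s|<W).
\]
This proves the first claim. Since $Y$ and $W$ are integers, it also gives $\beta(\frac12)+\beta(-\frac12)\geq2\,\PP(|Y|<W)$.

We have $\Var(X_1)\leq\sigma^2/2$, so $X_1$ is within $\sigma$ of its mean with probability at least $\frac12$. Given $k\geq1$, cover this window by at most $1+2\sigma/k$ disjoint half-open intervals $I_j$ of length $k$. If $X_1$ and $X_2$ lie in the same interval then $|Y|<k$, so by Cauchy--Schwarz,
\[
\PP(|Y|<k)\geq\sum_j\PP(X_1\in I_j)^2\geq\frac{k}{4(k+2\sigma)}.
\]
This bound is also true for $k=0$. Let $\nu:=\E W\geq p\Delta$. Conditioning on $W$ and applying Cauchy--Schwarz again,
\[
4\,\PP(|Y|<W)\geq\E\frac{W}{W+2\sigma}\geq\frac{\nu^2}{\E[W(W+2\sigma)]}=\frac{\nu}{\nu+q+2\sigma}.
\]
Finally $q\leq\sigma$ because $pn\geq1$, so the right-hand side is at least $\frac14\min\{1,\nu/\sigma\}$.
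\end{proof}

\section{Step 2 - Day 1, Part 2}

The next lemma uses only that each edge has two ends. It is a variance analogue of the read-$2$ tail bound of \cite{GLSS}; the covariance of two colours on day $1$ is computed in the same way in \cite{TVsparse}.

\begin{lemma}\label{lem:var}
For each $u\in V$, let $f_u$ be a function of $(a_{ur})_{r\neq u}$ with $|f_u|\leq1$. Then $\Var(\sum_uf_u)\leq2n$.
\end{lemma}

\begin{proof}
The variables $\chi_{uw}:=(a_{uw}-p)/\sqrt{pq}$, one for each pair, are orthonormal. Put $c_{uw}:=\E[f_u\chi_{uw}]$, so that $\E[f_u\mid a_{uw}]=\E f_u+c_{uw}\chi_{uw}$. For $u\neq w$, the functions $f_u$ and $f_w$ are independent given $a_{uw}$. Hence
\[
\Cov(f_u,f_w)=c_{uw}c_{wu}\leq\tfrac12(c_{uw}^2+c_{wu}^2).
\]
Bessel's inequality gives $\sum_{w\neq u}c_{uw}^2\leq1$ for each $u$. So the covariances contribute at most $n$, as do the variances.
\end{proof}

\begin{corollary}\label{cor:day1}
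Let $K>0$ be a constant, and suppose $p\Delta\geq32K\sqrt q$. For large $n$,
\[
\PP\big(S_1<K\sqrt{n/p}\big)=\OO\left(\frac{q}{p\Delta^2}+\frac1n\right).
\]
\end{corollary}

\begin{proof}
For $u\in C_1$ we have $\E L_1(u)=\beta(\frac12)$. For $u\in C_2$, the sum $\sum_ra_{ur}L(r)$ has one more positive term and one fewer negative term than $Y+W$, so $\E L_1(u)\geq\beta(-\frac12)$. As $|C_1|\geq|C_2|$ and $\beta$ is increasing, Lemma \ref{lem:bias} gives
\[
\E S_1\geq\frac n2\big(\beta(\tfrac12)+\beta(-\tfrac12)\big)\geq\frac1{16}\min\big\{n,\ \Delta\sqrt{pn/q}\big\}.
\]
The right-hand side is at least $2K\sqrt{n/p}$ once $\sqrt d\geq32K$. By Lemma \ref{lem:var} and Chebyshev's inequality, $\PP(S_1<\frac12\E S_1)\leq8n/(\E S_1)^2$, which gives the claim.
\end{proof}

\section{Step 3 - Day 2, Part 1}

In Steps 3 and 4 we assume that
\begin{equation}\label{eq:sparse}
p\leq\tfrac12\qquad\text{and}\qquad p\Delta=\OO(1).
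\end{equation}
Then $\sigma=\Theta(\sqrt d)$. All errors will be measured against
\[
\eta:=\sqrt p+1/\sqrt d.
\]
We use two facts about signed sums of Bernoulli variables, proved as Lemma \ref{lem:sums} in the appendix: a normal approximation, and the fact that changing one coefficient changes the sign of the sum with probability $\OO(p/\sigma)$.

\begin{lemma}\label{lem:mean}
There is a deterministic $\mu=\Omega(pn\Delta)$ such that $\big\|\sum_v\E_vz(v)-\mu\big\|=\OO(n\eta)$.
\end{lemma}

\begin{proof}
For $j=\pm1$ put
\[
\theta_j:=\frac{pn}{2\sigma}\big(\beta(j+\tfrac12)+\beta(j-\tfrac12)\big),
\qquad\text{and let}\qquad
\mu:=\frac n2\big(F(\theta_1)+F(\theta_{-1})\big).
\]
By Lemma \ref{lem:sums}(i), $\beta(s)=\OO((p\Delta+1)/\sigma)=\OO(1/\sigma)$ for $|s|\leq\frac32$, so $\theta_{\pm1}=\OO(1)$. By Lemma \ref{lem:bias}, applied with $s=\frac32$ and $s=\frac12$,
\[
\theta_1+\theta_{-1}\geq\frac{pn}{16\sigma}\min\left\{1,\frac{p\Delta}{\sigma}\right\}=\Omega(p\Delta).
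\]
Since $F'$ is bounded away from zero on bounded intervals,
\[
\mu=\frac n2\big(F(\theta_1)-F(-\theta_{-1})\big)=\Omega(pn\Delta).
\]

Now fix $v$ and let $M_v:=\sum_{u\neq v}y_v(u)$. The sum defining $y_v(u)$ has $n-1$ coefficients, if we count a zero for $a_{uv}$. After reordering, they differ from those of $Y+W$ in at most two places. So Lemma \ref{lem:sums}(ii) gives
\[
\E y_v(u)=\beta\big(L(v)+\tfrac12L(u)\big)+\OO(p/\sigma).
\]
Each colour is held initially by $n/2+\OO(\Delta)$ of the vertices $u\neq v$. Summing over them,
\[
\frac p\sigma\,\E M_v=\theta_{L(v)}+\OO\left(\frac{p\Delta}{\sigma}+\frac{np^2}{\sigma^2}\right)=\theta_{L(v)}+\OO(\eta).
\]
By Lemma \ref{lem:var}, $\frac p\sigma\|M_v-\E M_v\|\leq\frac p\sigma\sqrt{2n}=\OO(\sqrt p)$. Thus $\|pM_v/\sigma-\theta_{L(v)}\|=\OO(\eta)$.

Given $G-v$, the signs $y_v(u)$ are fixed and the $a_{uv}$ are still independent Bernoulli variables. So Lemma \ref{lem:sums}(i) gives $\E_vz(v)=F(pM_v/\sigma)+\OO(1/\sigma)$. As $F$ is $1$-Lipschitz,
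\[
\big\|\E_vz(v)-F(\theta_{L(v)})\big\|=\OO(\eta).
\]
Sum over $v$ using the triangle inequality. This finishes the proof, since $\sum_vF(\theta_{L(v)})=\mu+\OO(\Delta)$ and $\Delta=\OO(n/d)=\OO(n\eta)$.
\end{proof}

\section{Step 4 - Day 2, Part 2}

Let $Z_v:=z(v)-\E_vz(v)$, so that $|Z_v|\leq2$ and $\E_vZ_v=0$. We bound $\sum_vZ_v$ by a leave-one-out argument, in the spirit of Chatterjee's derivation of mean-field equations \cite{Chatterjee}.

\begin{lemma}\label{lem:fluct}
We have $\big\|\sum_vZ_v\big\|=\OO(n\sqrt p)$.
\end{lemma}

\begin{proof}
Fix $v\neq w$. Define $y_v'(u)$ and $z'(v)$ in the same way as $y_v(u)$ and $z(v)$, but with all edges at $w$ erased. We claim that
\begin{equation}\label{eq:stable}
\PP\big(z(v)\neq z'(v)\big)=\OO(p).
\end{equation}
For $u\neq v,w$, the sums defining $y_v(u)$ and $y'_v(u)$ differ in one coefficient, that of $a_{uw}$. So by Lemma \ref{lem:sums}(ii), the number $N$ of such $u$ with $y_v(u)\neq y'_v(u)$ has mean $\OO(np/\sigma)$. Given $G-v$, the sums defining $z(v)$ and $z'(v)$ have fixed coefficients, which differ in $N+1$ places, the extra one being that of $a_{wv}$. By the same lemma, the probability in \eqref{eq:stable} is
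\[
\OO\big((\E N+1)\,p/\sigma\big)=\OO\big(np^2/\sigma^2+p/\sigma\big)=\OO(p).
\]

Let $Z'_v:=z'(v)-\E_vz'(v)$. The operator $\E_v$ simply averages over the edges at $v$, so $Z'_v$, like $z'(v)$, is determined by $G-w$. Since $\E_wZ_w=0$, it follows that $\E[Z'_vZ_w]=0$. Therefore
\[
\E[Z_vZ_w]=\E[(Z_v-Z'_v)Z_w]\leq2\,\E|Z_v-Z'_v|\leq4\,\E|z(v)-z'(v)|=\OO(p).
\]
Summing over all pairs gives $\E(\sum_vZ_v)^2\leq4n+\OO(n^2p)=\OO(n^2p)$.
\end{proof}

Lemmas \ref{lem:mean} and \ref{lem:fluct} give $\|\sum_vz(v)-\mu\|=\OO(n\eta)$. By \eqref{eq:S2} and Markov's inequality,
\begin{equation}\label{eq:day2}
\PP(S_2<\mu/2)=\OO\left(\frac{\eta^2}{p^2\Delta^2}\right)=\OO\left(\frac1{p\Delta^2}+\frac1{np^3\Delta^2}\right).
\end{equation}

\section{Step 5 - Day 3 and beyond}

The following lemma holds for all colourings at once, so it may be applied to a colouring that depends on $G$. It does not need \eqref{eq:sparse}.

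\begin{lemma}\label{lem:finish}
There is $K=K(\lambda)$ such that, with probability $1-\OO(n^{-\lambda/2}+n^{-1})$, the graph $G$ has the following property. From every colouring with lead at least $K\sqrt{n/p}$, colour $1$ wins within $2+2\log_dn$ days.
\end{lemma}

\begin{proof}
Choose $\gamma\in(0,1)$ so small that $(1+\lambda)(1-\gamma+\gamma\log\gamma)\geq1+\lambda/2$. Put $\delta:=e^{-48/\gamma}$ and $K:=\sqrt{72/\delta}$. Consider three properties.
\begin{enumerate}[label=(\alph*)]
\item Every vertex has degree at least $\gamma d$.
\item From every colouring with lead at least $K\sqrt{n/p}$, fewer than $\delta n$ vertices have colour $2$ a day later.
\item For every set $U$ with $1\leq|U|\leq\delta n$, fewer than $|U|/\sqrt d$ vertices have at least $\gamma d/2$ neighbours in $U$.
\end{enumerate}
They imply the conclusion. Indeed, after one day colour $2$ has fewer than $\delta n$ vertices, by (b). From then on its class shrinks by a factor of at least $\sqrt d$ each day, by (a) and (c), so it is empty after $\lceil2\log_dn\rceil$ more days. We now bound the probability that each property fails.

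\smallskip
(a) Markov's inequality applied to $\gamma^{\deg v}$ gives
\[
\PP(\deg v\leq\gamma d)\leq\gamma^{-\gamma d}\big(1-(1-\gamma)p\big)^{n-1}\leq e^{1-d(1-\gamma+\gamma\log\gamma)}\leq e\,n^{-1-\lambda/2}.
\]
Take a union bound over $v$.

\smallskip
(b) Fix a colouring $x\in\{\pm1\}^V$ with lead $S\geq K\sqrt{n/p}$, and a set $T$ of size $t\geq\delta n$. If all of $T$ has colour $2$ a day later, then $Q:=\sum_{v\in T}\sum_ua_{uv}x(u)\leq0$. Now $Q$ is a combination of at most $tn$ independent edge indicators with coefficients in $[-2,2]$. So $\Var(Q)\leq4td$, while $\E Q\geq tp(S-1)\geq tpS/2$. Since $tpS/2\leq td/2$, Bernstein's inequality gives
\[
\PP(Q\leq0)\leq\exp\left[-\frac{(tpS/2)^2}{9td}\right]\leq\exp\left[-\frac{tK^2}{36}\right]\leq e^{-2n}.
\]
There are at most $4^n$ pairs $(x,T)$, and $4^ne^{-2n}=\OO(n^{-1})$.

\smallskip
(c) Fix $1\leq b\leq\delta n$, and put $t:=\lceil b/\sqrt d\rceil$ and $\rho:=en/b\geq e^{48/\gamma}$. Let $|U|=b$ and $|T|=t$. If each vertex of $T$ has at least $\gamma d/2$ neighbours in $U$, then at least $k:=\gamma dt/4$ of the at most $bt$ pairs joining $T$ to $U$ are edges, since no edge is counted more than twice. By Chernoff's bound, this has probability at most
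\[
\left(\frac{ebtp}{k}\right)^k=\left(\frac{4e^2}{\gamma\rho}\right)^k\leq\rho^{-k/2}=\rho^{-\gamma dt/8}.
\]
There are at most $\rho^b\leq\rho^{t\sqrt d}\leq\rho^{\gamma dt/16}$ choices of $U$, as $d$ is large, and at most $n^t\leq e^{dt}$ choices of $T$. So (c) fails for some set of size $b$ with probability at most $(e\rho^{-\gamma/16})^{dt}\leq e^{-2dt}\leq n^{-2}$. Sum over $b$.
\end{proof}

\section{Wrapping up the proof of Theorem \ref{thm:quant}}

Take $K$ from Lemma \ref{lem:finish}. It is enough to show that $\max\{S_1,S_2\}\geq K\sqrt{n/p}$, outside an event whose probability satisfies the stated bound. We may assume that $q/(p\Delta^2)$ and $1/(np^3\Delta^2)$ are both at most a small constant $\kappa=\kappa(\lambda)$, since otherwise that bound is trivial.

If $p\Delta\geq32K\sqrt q$, then Corollary \ref{cor:day1} does what is needed.

Otherwise $p\Delta\leq32K$ and $p\leq(32K)^2q/(p\Delta^2)\leq(32K)^2\kappa$, so \eqref{eq:sparse} holds when $\kappa$ is small. Moreover
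\[
pn\Delta=\sqrt{np^3\Delta^2}\,\sqrt{n/p}\geq\kappa^{-1/2}\sqrt{n/p}.
\]
The implied constant in $\mu=\Omega(pn\Delta)$ does not depend on $\kappa$, so $\mu/2\geq K\sqrt{n/p}$ when $\kappa$ is small. Since $q\geq\frac12$, the estimate \eqref{eq:day2} completes the proof. \qed

\section{Concluding Remarks}

For $p\geq n^{-1/2}$ we have $p^{-3/2}n^{-1/2}\leq p^{-1/2}$. In this range, Theorem \ref{thm:main} shows that a large constant multiple of $p^{-1/2}$ is a sufficient advantage, which is the order conjectured by Tran and Vu \cite{TVsparse}. For smaller $p$, the term $p^{-3/2}n^{-1/2}$ is where the lead $pn\Delta$ on day $2$ meets the size $\sqrt{n/p}$ required in Step 5. As observed in \cite{KT}, going below it means following the random process for more days. It would be interesting to know whether Steps 3 and 4 can be iterated to give an elementary proof of the theorem of Goel and Sah \cite{GS}.

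\appendix
\section{Some Preliminary Results in Probability}

We use three classical facts; see \cite[Chapter XVI]{Feller} and \cite[Chapter 2]{BLM}. In the first two, $X$ is a sum of independent variables, each of which is always within $h$ of its mean, and $\Var(X)=\tau^2>0$.
\begin{itemize}
\item (Berry--Esseen). For all real $x$, $|\PP(X-\E X\leq x\tau)-\Phi(x)|\leq C_{BE}\,h/\tau$, where $C_{BE}$ is an absolute constant.
\item (Bernstein). For $x>0$, $\PP(X\leq\E X-x)\leq\exp[-x^2/(2\tau^2+2hx/3)]$.
\item (Chernoff). For real $k>0$, $\PP(\Bin(m,p)\geq k)\leq(emp/k)^k$.
\end{itemize}

Part (ii) of the next lemma is a coupling form of a comparison between differences of binomials in \cite[Section 2]{CKLT}.

\begin{lemma}\label{lem:sums}
Let $n$ be large, let $\xi_1,\dots,\xi_{n-1}$ be independent $\mathrm{Ber}(p)$ variables, and let $s\in\{\pm\frac12,\pm\frac32\}$. For $c\in\{-1,0,1\}^{n-1}$, put $g(c):=\sgn(s+\sum_ic_i\xi_i)$.
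\begin{enumerate}[label=(\roman*)]
\item If $c$ has no zero entry, then $\E g(c)=F\big(\frac p\sigma\sum_ic_i\big)+\OO(1/\sigma)$.
\item If $c$ and $c'$ have at most two zero entries each and differ in $k$ places, then $\PP(g(c)\neq g(c'))=\OO(kp/\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The sum $\sum_ic_i\xi_i$ has mean $p\sum_ic_i$ and variance $\sigma^2$. Berry--Esseen gives $\E g(c)=F\big((s+p\sum_ic_i)/\sigma\big)+\OO(1/\sigma)$, and dropping $s$ costs $\OO(1/\sigma)$.

(ii) The normal law has no atoms. So by Berry--Esseen, a sum of at least $n/2$ terms $\pm\xi_j$ takes any given value with probability $\OO(1/\sigma)$. Pass from $c$ to $c'$ one entry at a time. Each vector $\tilde c$ on the way has at most four zero entries. Changing its $i$th entry affects $g$ only if $\xi_i=1$ and $s+\sum_{j\neq i}\tilde c_j\xi_j=\pm\frac12$. These two events are independent, with probabilities $p$ and $\OO(1/\sigma)$. A union bound over the $k$ changes finishes the proof.
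\end{proof}

\end{document}
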